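\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}^{N-1}}
\newcommand{\bo}{{\rm O}}
\newcommand{\so}{{\rm o}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nodal sets of clamped plates]{On the nodal sets of clamped plates with Lipschitz edges, and their disappearance under buckling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the lower bound in Yau's conjecture for the vibration modes of a clamped plate on every planar Lipschitz domain, and on convex and $C^1$ domains in all dimensions, uniformly in a range of tensions and compressions. We then show that the corresponding bound for the buckling problem is false: every annulus has buckling modes of arbitrarily high order with no zeros at all. Both results rest on writing an eigenfunction as the difference of two solutions of second order equations with the same Cauchy data.
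\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\R^N$, $N\ge2$, and the clamped plate problem
\begin{equation}\label{plate}
\left\{\begin{array}{ll}
\Delta^2u+\alpha\Delta u=\lambda u & \text{in }\Omega,\\[1mm]
u=\dfrac{\partial u}{\partial\nu}=0 & \text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where the real number $\alpha$ measures the compression. For fixed $\alpha$ the eigenfunctions are the vibration modes. The values $\Lambda$ of $\alpha$ for which $\lambda=0$ is an eigenvalue are the buckling loads, and the associated buckling modes solve
\begin{equation}\label{buckling}
\Delta^2u=-\Lambda\Delta u\ \text{ in }\Omega,\qquad u=\frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega.
\end{equation}
Our subject is the size of the Chladni figure $Z(u)=\{x\in\Omega:u(x)=0\}$ of a real eigenfunction $u$.

For the Laplacian, Yau \cite{yau} conjectured that the Hausdorff measure $\Hs(Z(u))$ is comparable to the wave number. Donnelly and Fefferman \cite{df} proved this for analytic metrics, and Logunov \cite{log} obtained the lower bound for smooth ones. For plates the wave number is of order $\lambda^{1/4}$ in \eqref{plate} and $\Lambda^{1/2}$ in \eqref{buckling}. On analytic domains the matching upper bounds are due to Kukavica \cite{kuk} for vibration and to Lin and Zhu \cite{lz} for buckling; see also \cite{ty}.

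The lower bound is of a different nature. For a membrane it is a local consequence of the equation, so that the boundary plays no role. In contrast, $\Delta^2u=\lambda u$ has the positive solution $\cosh(\lambda^{1/4}x_1)$, and Enciso and Greilhuber \cite{eg} found small deformations of the unit disk with clamped eigenfunctions of arbitrarily high frequency which do not vanish in a disk of radius $0.44$. Any lower bound must therefore use the edge of the plate. Sharp nodal bounds for vibrating clamped plates with smooth boundary are the subject of the recent preprint \cite{lty}, and we claim no novelty in that case.

We address two questions which lie outside these works: whether the lower bound holds when the edge is only Lipschitz, and whether it holds for buckling. For planar plates the first has a positive answer. Writing $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}$, we have

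\begin{theorem}[Nodal sets of vibration modes]\label{mainthm}
Let $\Omega$ be any bounded Lipschitz domain in $\R^2$, or a bounded domain in $\R^N$ which is convex or of class $C^1$, and let $\eta>0$. There are positive constants $c$, $C$, $\delta$ and $\lambda_0$, depending only on $\Omega$ and $\eta$, such that every real eigenfunction of \eqref{plate} with $\lambda\ge\max\{\lambda_0,\eta\alpha^2\}$ satisfies
\begin{equation}\label{main}
c\lambda^{1/4}\le\Hs\big(Z(u)\cap\Omega_\delta\big)\le C\lambda^{1/4}.
\end{equation}
\end{theorem}

In particular $\Hs(Z(u))\ge c\lambda^{1/4}$ for each fixed $\alpha$ and all large $\lambda$. The second question has a negative answer, in the strongest possible form.

\begin{theorem}[Buckling modes without zeros]\label{buckthm}
On every planar annulus, problem \eqref{buckling} has a sequence of eigenvalues tending to infinity with eigenfunctions that are strictly positive in $\Omega$.
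\end{theorem}

The same construction shows that the restriction $\lambda\ge\eta\alpha^2$ cannot be omitted from Theorem~\ref{mainthm}; see Theorem~\ref{annulus}.

Our starting point is the idea of Antunes, Buoso and Freitas \cite{abf}, who factor the operator in \eqref{plate} and view a clamped eigenfunction on a ball as the difference of two Robin eigenfunctions with the same boundary parameter. On a general domain the parameter is no longer constant, but the two components still share their Cauchy data. The splitting itself is classical, and its relevance to nodal sets is apparent from \cite{eg,klm}. One component oscillates and the other is evanescent, and we have to find a region of fixed size where the first dominates.

To do so we encode the exponential decay of a sequence of eigenfunctions in an upper semicontinuous function, and touch it from above with a weight of small gradient. A contact point inside $\Omega$ gives the required region. A contact point on $\partial\Omega$ is excluded by a Carleman estimate which sees the boundary only through its Lipschitz constant. The convexity needed for this estimate cannot come from the distance function. We obtain it from Alexandrov's theorem, in the spirit of Jensen's argument for viscosity solutions \cite{jen}. Carleman estimates for the bi-Laplacian near a smooth boundary were proved by Le Rousseau and Robbiano \cite{lrr}.

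The constants in Theorem~\ref{mainthm} come from a compactness argument and are not explicit. For $N\ge3$ we cover a class of Lipschitz domains described in Section~\ref{sec2}, but not all of them.

\section{Statement of the problem}\label{sec2}

By a solution of \eqref{plate} we mean a real function $u\in H^2_0(\Omega)$ which satisfies the equation in the sense of distributions. For $\lambda>0$ there are unique positive numbers $k$ and $\gamma$ with $\alpha=(1-\gamma)k^2$ and $\lambda=\gamma k^4$, and the equation becomes
\begin{equation}\label{factor}
(\Delta+k^2)(\Delta-\gamma k^2)u=0.
\end{equation}
The condition $\lambda\ge\eta\alpha^2$ reads $\gamma\ge\eta(1-\gamma)^2$. It implies
\begin{equation}\label{gamma}
\gamma_0\le\gamma\le1/\gamma_0
\end{equation}
for some $\gamma_0=\gamma_0(\eta)>0$, so that $k$ is comparable to $\lambda^{1/4}$. We assume \eqref{gamma} until the end of Section~\ref{edge}. Setting
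\begin{equation}\label{split}
v=\frac{\gamma u-k^{-2}\Delta u}{1+\gamma},\qquad w=\frac{u+k^{-2}\Delta u}{1+\gamma},
\end{equation}
we have
\[
u=v+w,\qquad \Delta v=-k^2v,\qquad \Delta w=\gamma k^2w.
\]
On smooth parts of the boundary $v$ and $-w$ have the same Cauchy data. If $\|u\|_{L^2(\Omega)}=1$, the identity $\|\Delta u\|^2=\alpha\|\nabla u\|^2+\lambda$ gives, for $k\ge1$,
\begin{equation}\label{apriori}
\|u\|_{H^2(\Omega)}\le Ck^2,\qquad \|v\|_{L^2(\Omega)}+\|w\|_{L^2(\Omega)}\le C.
\end{equation}

We recall two facts about these second order equations. First, if $\Delta g=\zeta g$ near $\overline B(x,r)$, the mean of $g$ over $\partial B(x,r)$ equals $g(x)$ times the mean of $e^{\sqrt\zeta\,r\omega_1}$ over $\omega\in S^{N-1}$. For $\zeta>0$ this factor is at least $c_Ne^{\sqrt\zeta\,r/2}$. For $\zeta=-k^2$ it is a negative constant $-m_N$ when $kr=r_N$, where $r_N$ is the first positive zero of $J_{N/2}$. The second fact is the following.

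\begin{lemma}\label{extension}
Let $g$ be a complex-valued solution of $\Delta g=\zeta g$ in $B(x_0,R)$, with $\zeta\in\R$. Then $g$ extends holomorphically to $\{z\in\C^N:|z-x_0|<R/4\}$, where it satisfies $|g|\le C_Ne^{R\sqrt{|\zeta|}}\sup_{B(x_0,R)}|g|$.
\end{lemma}

\begin{proof}
Take $x_0=0$. The function $g(x)e^{t\sqrt{-\zeta}}$ is harmonic in the ball of radius $R$ in $\R^{N+1}$. The Poisson kernel of that ball extends to complex points with $|z|<R/4$, since $|(z-y)\cdot(z-y)-R^2|\le 9R^2/16$ for real $y$ with $|y|=R$.
\end{proof}

Let $\nu$ be the outer unit normal. We call a bounded Lipschitz domain \emph{admissible} if there is $\rho\in C^\infty(\R^N)$ such that
\begin{equation}\label{adm}
\operatorname*{ess\,sup}_{\partial\Omega}\ \partial_\nu\rho<0.
\end{equation}
By mollification it is enough to find $\rho$ of class $C^1$. We shall prove \eqref{main} for all admissible domains.

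\begin{lemma}\label{admissible}
A bounded Lipschitz domain is admissible in each of the following cases:
\begin{itemize}
\item[i.] it is star-shaped with respect to a ball, in particular if it is convex;
\item[ii.] it is locally an epigraph with Lipschitz constant $M<1$, in particular if it is of class $C^1$;
\item[iii.] $N=2$.
\end{itemize}
\end{lemma}

\begin{proof}
In case i take $\rho=-|x-x_0|^2$, with $x_0$ the centre of the ball. In case ii, normals at nearby points satisfy $\nu(x)\cdot\nu(y)\ge(1-M^2)/(1+M^2)$. Take $\rho=1_\Omega*\varphi$, with $\varphi$ a standard mollifier of small support, and note that $\nabla\rho(x)=-\int_{\partial\Omega}\varphi(x-y)\nu(y)\,dS_y$.

In case iii, a partition of unity gives a smooth field $X$ with $X\cdot\nu\le-1$ a.e. We modify it so that its circulation vanishes on each of the finitely many boundary curves. Choose a chart on such a curve in which $\Omega=\{x_2>g(x_1)\}$ and $|g'|\le M$. Let $Y=\varphi\,(p,1)$, where $p\in\R$ and $\varphi\ge0$ is a cut-off supported in the chart. Then $Y\cdot\nu\le0$ if $pg'\le1$ a.e., and the circulation of $Y$ is $\int\varphi\,(p+g')\,dx_1$. This can be made negative: if $g'<0$ on a set of positive measure take $p=0$ and a suitable $\varphi$, and otherwise take $p=-M-1$. By symmetry it can also be made positive. Adding non-negative multiples of such fields to $X$, we make all circulations vanish.

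Now define $\rho$ on $\partial\Omega$ as a primitive of $X\cdot dx$. Nearby boundary points $x,y$ are joined by a boundary arc of length $\bo(|x-y|)$, so that
\[
\rho(y)-\rho(x)-X(x)\cdot(y-x)=\bo(|x-y|^2).
\]
By Whitney's theorem \cite{whi}, $\rho$ has a $C^1$ extension with $\nabla\rho=X$ on $\partial\Omega$.
\end{proof}

\section{Connection to the Helmholtz equation}\label{interior}

In this section we show that a solution of \eqref{factor} has a large nodal set wherever its exponential growth is slow. The first two lemmas are a version of the argument of Donnelly and Fefferman \cite{df}, which we prove in the form needed here. We write $B_r=B(0,r)$.

\begin{lemma}\label{onevar}
Let $g$ be holomorphic in $\{s\in\C:|s|<8\}$, with $|g|\le1$ and $|g(t_0)|\ge e^{-m}$ for some $t_0\in[-1,1]$ and $m\ge1$. Then $g$ has at most $Cm$ zeros in $|s|\le4$ and, for $0<\varepsilon\le1$,
\[
\int_{-2}^2\big|\log|g(t)|\big|\,dt\le Cm,\qquad
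\int_{-1}^1\sup_{|s|\le\varepsilon}\log\frac{|g(t+s)g(t-s)|}{|g(t)|^2}\,dt\le Cm\varepsilon,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The bound on the number of zeros $a_i$ with $|a_i|\le4$ is Jensen's formula in the disk $|s-t_0|\le6$. Write $g=q\prod(s-a_i)$. Then $|q|\le1$ on $|s|=7$, hence inside, and $|q(t_0)|\ge e^{-Cm}$. By Harnack's inequality, the harmonic function $\log|q|$ and its second derivatives are $\bo(m)$ in $|s|\le3$. Thus $q$ contributes $\bo(m)$ to the first integral and $\bo(m\varepsilon^2)$ to the second. Each linear factor contributes $\bo(1)$ to the first, and at most $\int_\R\log(1+\varepsilon^2/t^2)\,dt=2\pi\varepsilon$ to the second.
\end{proof}

\begin{lemma}\label{good}
There is $C_0=C_0(N)\ge1$ with the following property. Let $\ell\ge1$ and $n\ge C_0\ell$. Let $f$ be holomorphic in $\{z\in\C^N:|z|<9\}$, with $|f|\le1$ and $|f(0)|\ge e^{-n}$. Then there is a set $E\subset B_1$, with $|E|\ge|B_1|/2$, such that for $x\in E$
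\[
|f(x)|\ge e^{-C_0n},\qquad |f(x+z)f(x-z)|\le e^{C_0\ell}|f(x)|^2\quad (z\in\C^N,\ |z|\le\ell/n).
\]
\end{lemma}

\begin{proof}
Applying Lemma~\ref{onevar} on the lines through the origin we obtain
\begin{equation}\label{logint}
\int_{B_2}\big|\log|f|\big|\le Cn.
\end{equation}
For $y\in Q=[-1,1]^N$ and $0<\varepsilon\le N^{-1/2}$ put
\[
G(x,y)=\sup_{s\in\C,\ |s|\le\varepsilon}\log\frac{|f(x+sy)f(x-sy)|}{|f(x)|^2}\ge0.
\]
Fix $y\ne0$ and let $e=y/|y|$. For $x'\perp e$ with $|x'|<1$, apply Lemma~\ref{onevar} to $s\mapsto f(x'+se)$, with $m=1+\frac12\int_{-1}^1|\log|f(x'+te)||\,dt$. Integrating in $x'$ and using \eqref{logint} gives $\int_{B_1}G(x,y)\,dx\le Cn\varepsilon$. By Chebyshev's inequality there is a set $E$ of the stated measure on which
\[
\big|\log|f(x)|\big|\le Cn,\qquad \frac1{|Q|}\int_QG(x,y)\,dy\le Cn\varepsilon.
\]
For $x\in E$ expand $f(x+z)f(x-z)/f(x)^2=\sum_jP_j(z)$ in homogeneous polynomials. Cauchy's estimate gives $|P_j(y)|\le\varepsilon^{-j}e^{G(x,y)}$ on $Q$. Every polynomial $P$ of degree at most $j$ satisfies
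\[
\log|P(z)|\le\frac1{|Q|}\int_Q\log|P|+Cj\qquad(|z|\le1),
\]
as one sees for linear factors in one variable and then iterates over the variables. Hence $|P_j(z)|\le(C'|z|/\varepsilon)^je^{Cn\varepsilon}$. It remains to take $\varepsilon=2C'\ell/n$ and sum over $j$.
\end{proof}

\begin{proposition}\label{flat}
There are positive constants $\theta<1/100$, $c_0$ and $k_0$, depending only on $N$ and $\gamma_0$, such that any real solution of \eqref{factor} in $B_1$ with $k\ge k_0$ and
\[
0<\|u\|_{H^2(B_1)}\le e^{\theta k}\|u\|_{H^2(B_\theta)}
\]
satisfies $\Hs(\{u=0\}\cap B_1)\ge c_0k$.
\end{proposition}

\begin{proof}
Put $\beta=\sqrt{\gamma_0}/9$ and fix $\theta<\min\{1/100,\beta/(78C_0)\}$. Throughout, $k$ is large. Normalise $\|u\|_{H^2(B_1)}=1$ and define $v$ and $w$ by \eqref{split}. Elliptic estimates on balls of radius $1/k$ give $|v|+|w|\le Ck^{N/2}$ in $B_{3/4}$, and
\[
e^{-\theta k}\le\|u\|_{H^2(B_\theta)}\le Ck^2\sup_{B_{2\theta}}(|v|+|w|).
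\]
The mean value formula on spheres of radius $1/4$ gives
\begin{equation}\label{wsmall}
|w|\le e^{-\beta k}\quad\text{in }B_{1/2}.
\end{equation}
Consequently $|v(x_1)|\ge e^{-2\theta k}$ for some $x_1\in B_{2\theta}$.

By Lemma~\ref{extension}, $v$ extends to $|z-x_1|<9\theta$, with $|v|\le e^{37\theta k}$. Apply Lemma~\ref{good} to $f(z)=e^{-37\theta k}v(x_1+\theta z)$, with $n=39\theta k$ and $\ell=156(r_N+1)$. We obtain a set $E\subset B(x_1,\theta)$, of measure at least $|B_\theta|/2$, such that for $x\in E$
\begin{equation}\label{vlarge}
|v(x)|\ge e^{-\beta k/2},\qquad |v(x+iy)|\le C|v(x)|\quad\big(y\in\R^N,\ |y|\le4(r_N+1)/k\big).
\end{equation}
Here we used that $v$ is real, so that $|v(x+iy)|=|v(x-iy)|$. The function $g(y)=v(x+iy)$ solves $\Delta g=k^2g$. A second application of Lemma~\ref{extension} therefore gives $|v(z)|\le C|v(x)|$ for all complex $z$ with $|z-x|<(r_N+1)/k$. Hence $|\nabla v|\le Ck|v(x)|$ in $B(x,(r_N+\frac12)/k)$.

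Suppose for instance that $v(x)>0$. By the mean value formula there is $x'$ with $|x'-x|=r_N/k$ and $v(x')\le-m_Nv(x)$. The gradient bound, together with \eqref{wsmall} and \eqref{vlarge}, shows that $u>0$ in $B(x,c/k)$ and $u<0$ in $B(x',c/k)$, for a small $c=c(N)$. Each segment from $x+y$ to $x'+y$, with $|y|<c/k$, thus contains a zero of $u$. Projecting along $x'-x$ we find
\[
\Hs\big(\{u=0\}\cap B(x,(r_N+1)/k)\big)\ge c'k^{1-N}.
\]
At least $c''(\theta k)^N$ of these balls, with centres in $E$, can be chosen pairwise disjoint, and the result follows.
\end{proof}

The upper bound requires only an exponential lower bound in one ball.

\begin{proposition}\label{upper}
Let $u_j$ be $L^2$-normalised eigenfunctions with $k_j\to\infty$, and suppose that $\|u_j\|_{H^2(B)}\ge e^{-Ck_j}$ for some ball $B\Subset\Omega$. Then $\Hs(Z(u_j)\cap K)=\bo(k_j)$ for every compact $K\subset\Omega$.
\end{proposition}

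\begin{proof}
By \eqref{apriori}, interior estimates and Lemma~\ref{extension}, the $u_j$ extend to complex balls of a fixed radius $9r$ centred on any given compact subset of $\Omega$, where they are bounded by $e^{Ck_j}$. Interior estimates also provide points $x_j$, in a slightly larger ball than $B$, with $|u_j(x_j)|\ge e^{-Ck_j}$.

As in \eqref{logint}, a lower bound of this form at a point $x$ gives $\int_{B(x,2r)}|\log|u_j||=\bo(k_j)$. It therefore gives a lower bound of the same form at some point of each ball of radius $r/2$ contained in $B(x,2r)$. Since $\Omega$ is connected, a finite chain of balls shows that $\int_{K'}|\log|u_j||=\bo(k_j)$ for all compact $K'\subset\Omega$.

Cover $K$ by cubes of side $2r$. By Lemma~\ref{onevar}, the number of zeros of $u_j$ on a coordinate segment of such a cube is at most $Ck_j$ plus $C$ times the mean of $|\log|u_j||$ on the segment. The zero set of a non-trivial analytic function is countably rectifiable, so its measure in the cube is at most the sum, over the $N$ directions, of the integrals of these numbers \cite[3.2.27]{fed}. This sum is $\bo(k_j)$.
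\end{proof}

\section{Behaviour near the edge}\label{edge}

We now put $h=1/k$ and $P=(-h^2\Delta-1)(-h^2\Delta+\gamma)$. On a domain $D$ we write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and product of $L^2(D)$, and
\[
\|U\|_s^2=\sum_{|\beta|\le s}\|h^{|\beta|}\partial^\beta U\|^2\qquad(s=1,2).
\]
The norm dual to $\|\cdot\|_1$ on $H^1_0(D)$ is denoted by $\|\cdot\|_{-1}$. The next estimate combines H\"ormander's commutator method \cite[Chapter VIII]{hor} with Rellich's identity \cite{rel}. The function $W$ in its proof plays the role of the weighted evanescent component, and its trace is the only boundary quantity which appears.

\begin{proposition}\label{carleman}
For each $M>0$ there is $\sigma_0=\sigma_0(N,M,\gamma_0)\in(0,1/2]$ with the following property. Let $D=\{x_N>g(x')\}$, where $g$ has Lipschitz constant $M$. Let $\psi$ be a real quadratic polynomial such that, for some $b>0$,
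\begin{equation}\label{convex}
\nabla\psi(0)=\sigma e_N,\quad 0<\sigma\le\sigma_0,\qquad \psi''\ge-bI,\qquad \psi''(\sigma e_N,\sigma e_N)\ge8b.
\end{equation}
Then there are $r,h_0,C>0$ such that
\begin{equation}\label{carl}
h\|e^{\psi/h}f\|_2\le C\|e^{\psi/h}Pf\|_{-1}
\end{equation}
whenever $0<h<h_0$, $\gamma$ satisfies \eqref{gamma}, and $f\in H^2_0(D)$ is real, supported in $B_r$, and such that $Pf\in H^{-1}(D)$.
\end{proposition}

\begin{proof}
Let $\mu=\frac12(1+M^2)^{-1/2}$, so that $-\nu_N\ge2\mu$ on $\partial D$. Choose $r$ so small that in $B_{2r}$
\begin{equation}\label{weight}
|\nabla\psi|\le2\sigma\le1,\qquad \psi''(\nabla\psi,\nabla\psi)\ge7b,\qquad -\partial_\nu\psi\ge\mu\sigma\ \text{ on }\partial D.
\end{equation}
This choice depends only on $M$ and $\psi$. We have $e^{\psi/h}(-h^2\Delta)e^{-\psi/h}=L=S+A$, with
\[
S=-h^2\Delta-|\nabla\psi|^2,\qquad A=2h\nabla\psi\cdot\nabla+h\Delta\psi,
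\]
and
\begin{equation}\label{parts}
\ip{Af_1}{f_2}+\ip{f_1}{Af_2}=2h\int_{\partial D}\partial_\nu\psi\,f_1f_2.
\end{equation}
The commutator is
\[
\mathcal K=SA-AS=-4h^3\operatorname{div}(\psi''\nabla\,\cdot\,)+4h\,\psi''(\nabla\psi,\nabla\psi).
\]
Constants denoted by $C_1$ depend only on $N$, $M$ and $\gamma_0$. The others may also depend on $\psi$.

In the first three steps we assume that $g$ is smooth, with bounded derivatives, and that $U$ is smooth up to the boundary, supported in $B_{2r}$, and satisfies $U=|\nabla U|=0$ on $\partial D$. Put
\[
W=(L-1)U,\qquad F=(L+\gamma)W.
\]

\emph{Step 1: $W$ is controlled by its trace.} Let $Y\in H^2(D)\cap H^1_0(D)$ solve $-h^2\Delta Y+\gamma Y=W$, so that $\|Y\|_1\le C_1\|W\|$. Multiplying by $2h\partial_NY$ gives
\[
-h^3\int_{\partial D}\nu_N(\partial_\nu Y)^2=2\ip{W}{h\partial_NY},
\]
and hence $h^3\int_{\partial D}(\partial_\nu Y)^2\le C_1\|W\|^2$. By Green's formula and \eqref{parts},
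\[
\|W\|^2=\ip{F+|\nabla\psi|^2W}{Y}+\ip{W}{AY}-h^2\int_{\partial D}W\partial_\nu Y.
\]
The terms containing $\psi$ are at most $(C_1\sigma+Ch)\|W\|^2$. For small $\sigma_0$ and $h$ we conclude that
\begin{equation}\label{trace}
\|W\|^2\le C_1\Big(h\int_{\partial D}W^2+\|F\|_{-1}^2\Big).
\end{equation}

\emph{Step 2: two identities.} On $\partial D$ we have $\nabla^2U=(\Delta U)\,\nu\otimes\nu$, and therefore
\[
AU=0,\qquad W=-h^2\Delta U,\qquad h^2\partial_\nu(AU)=-2h\,\partial_\nu\psi\,W.
\]
Put $T=\ip{W}{A^2U}$. Then $\ip{AW}{AU}=-T$, and Green's formula gives
\[
\ip{SW}{AU}=\ip{W}{SAU}-2h\int_{\partial D}\partial_\nu\psi\,W^2.
\]
Since $SU=W+U-AU$, we have $SAU=AW+AU-A^2U+\mathcal KU$. Also $\ip{W}{AW}=h\int_{\partial D}\partial_\nu\psi\,W^2$. Adding up,
\begin{equation}\label{id1}
\ip{F}{AU}=-h\int_{\partial D}\partial_\nu\psi\,W^2+(1+\gamma)\ip{W}{AU}-2T+\ip{W}{\mathcal KU}.
\end{equation}
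Next, $\ip{AU}{A^2U}=0$, so that $T=-\ip{A(S-1)U}{AU}$. Commuting $A$ and $S$ we obtain
\begin{equation}\label{id2}
T=-\|h\nabla AU\|^2+\int_D(1+|\nabla\psi|^2)(AU)^2+\ip{\mathcal KU}{AU}.
\end{equation}

\emph{Step 3: the estimate for smooth data.} From \eqref{weight},
\[
\|h\nabla U\|^2=\ip{W}{U}+\int_D(1+|\nabla\psi|^2)U^2\le3\|U\|^2+\|W\|^2.
\]
Since $\|\nabla^2U\|=\|\Delta U\|$, it follows that $\|U\|_2\le C(\|U\|+\|W\|)$. Moreover $\|\mathcal KU\|\le Ch\|U\|_2$, and
\[
\ip{\mathcal KU}{U}\ge4hb\big(7\|U\|^2-\|h\nabla U\|^2\big)\ge16hb\|U\|^2-4hb\|W\|^2.
\]
As $U$ has zero Cauchy data, $\ip{\mathcal KU}{U}=2\ip{SU}{AU}$ and $\ip{U}{AU}=0$. Thus
\begin{equation}\label{pos}
\ip{W}{AU}=\|AU\|^2+\tfrac12\ip{\mathcal KU}{U}\ge\|AU\|^2+8hb\|U\|^2-2hb\|W\|^2.
\end{equation}
If $T>0$, then \eqref{id2} gives $\|h\nabla AU\|\le2\|AU\|+\|\mathcal KU\|$, and so
\[
\|A^2U\|\le4\sigma\|h\nabla AU\|+Ch\|AU\|\le8\sigma\|AU\|+Ch\|U\|_2.
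\]
Hence, whatever the sign of $T$,
\begin{equation}\label{Tbound}
2T\le\|AU\|^2+64\sigma^2\|W\|^2+Ch\|W\|\,\|U\|_2.
\end{equation}
Inserting \eqref{weight}, \eqref{trace}, \eqref{pos} and \eqref{Tbound} in \eqref{id1}, we find
\[
\ip{F}{AU}+\mu\sigma\|F\|_{-1}^2\ge\Big(\frac{\mu\sigma}{C_1}-64\sigma^2-Ch\Big)\|W\|^2+8hb\|U\|^2-Ch\|W\|\,\|U\|.
\]
Take $\sigma_0\le\mu/(128C_1)$. For small $h$ the right-hand side is then at least $ch\|U\|_2^2$. Since $AU\in H^1_0(D)$, we have $|\ip{F}{AU}|\le C\|F\|_{-1}\|U\|_2$, and we arrive at
\begin{equation}\label{smooth}
h\|U\|_2\le C\|\mathcal PU\|_{-1},\qquad \mathcal P=(L+\gamma)(L-1).
\end{equation}
The constants depend on $g$ only through $M$. By density, \eqref{smooth} holds for all $U\in H^3(D)\cap H^2_0(D)$ with support in $B_{2r}$.

\emph{Step 4: Lipschitz boundaries.} Fix $h$ and let $U=e^{\psi/h}f$. Mollifying $g$ and adding constants, we obtain smooth functions $g_i\ge g$, with Lipschitz constant $M$, which converge uniformly to $g$. Let $D_i=\{x_N>g_i\}$, and let $U_i$ be the orthogonal projection of $U$ onto $H^2_0(D_i\cap B_{3r})$ for the product $\int\Delta f_1\Delta f_2$. Each test function on $D\cap B_{3r}$ eventually lies in this subspace, so $U_i\to U$ in $H^2$.

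In $D_i\cap B_{3r}$ we have $\Delta^2U_i=\Delta^2U\in H^{-1}$. Let $\chi\in C_c^\infty(B_{2r})$ equal one on $B_r$. Boundary regularity gives $\chi U_i\in H^3(D_i)$, so that \eqref{smooth} applies to $\chi U_i$ on $D_i$. In $D_i$, the difference $\mathcal P(\chi U_i)-\mathcal PU$ is a fixed operator of order three applied to $U_i-U$. It therefore tends to zero in $H^{-1}(D_i)$, and \eqref{carl} follows in the limit.
\end{proof}

We now have all the ingredients for the main result, which by Lemma~\ref{admissible} is contained in the following.

\begin{theorem}\label{general}
The conclusion of Theorem~\ref{mainthm} holds for every admissible domain in $\R^N$.
\end{theorem}

\begin{proof}
Let $u_j$ be any sequence of $L^2$-normalised eigenfunctions satisfying \eqref{gamma}, with $k_j\to\infty$. We claim that there are a ball $B\Subset\Omega$, a subsequence, and constants $c,C>0$ such that
\begin{equation}\label{claim}
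\Hs(Z(u_j)\cap B)\ge ck_j,\qquad \|u_j\|_{H^2(B)}\ge e^{-Ck_j}.
\end{equation}
This suffices. If the lower bound in \eqref{main} failed, there would be eigenfunctions with $k_j\ge j$ and $\Hs(Z(u_j)\cap\Omega_{1/j})\le k_j/j$, contradicting \eqref{claim}. Once $\delta$ is fixed, the upper bound follows in the same way from \eqref{claim} and Proposition~\ref{upper}.

\emph{Step 1: the decay profile.} Extend $u_j$ by zero and define
\[
\phi(x)=\inf_{r>0}\ \limsup_{j\to\infty}\frac1{k_j}\log\|u_j\|_{H^2(B(x,r))}.
\]
This function is upper semicontinuous and equals $-\infty$ outside $\overline\Omega$. For $K$ compact and $\psi$ continuous, a finite covering gives
\begin{equation}\label{cover}
\limsup_{j\to\infty}\frac1{k_j}\log\sum_{|\beta|\le2}\|e^{k_j\psi}\partial^\beta u_j\|_{L^2(K)}\le\max_K(\phi+\psi).
\end{equation}
The left-hand side is at least $\phi(x)+\psi(x)$ for any interior point $x$ of $K$. Together with \eqref{apriori}, this shows that $\max\phi=0$.

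Normalise the function in \eqref{adm} so that $|\nabla\rho|\le1$ on $\overline\Omega$ and $\partial_\nu\rho\le-2a$, with $0<a\le1/2$. Put $M=4/a$ and $\varepsilon=\min\{\sigma_0/2,\theta/5\}$, where $\theta$ and $\sigma_0$ are given by Propositions~\ref{flat} and~\ref{carleman}. For $p\in\R^N$ let
\[
\psi_p(x)=\varepsilon\rho(x)+p\cdot x,\qquad \mathcal M(p)=\max_{\overline\Omega}(\phi+\psi_p).
\]
The function $\mathcal M$ is finite and convex, and each point at which the maximum is attained is a subgradient of $\mathcal M$ at $p$. For $|p|<a\varepsilon$ we have
\begin{equation}\label{psip}
|\nabla\psi_p|\le2\varepsilon\ \text{ on }\overline\Omega,\qquad \partial_\nu\psi_p\le-a\varepsilon\ \text{ a.e.\ on }\partial\Omega.
\end{equation}

\emph{Step 2: an interior maximum gives \eqref{claim}.} Suppose that for some $|p|<a\varepsilon$ the maximum is attained at $x_*\in\Omega$, and let $B=B(x_*,r)\Subset\Omega$. Then $\phi(x_*)$ is finite, and $\phi\le\phi(x_*)+2\varepsilon r$ on $\overline B$. By \eqref{cover} and the definition of $\phi$, along a subsequence
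\[
\|u_j\|_{H^2(B)}\le e^{(\phi(x_*)+3\varepsilon r)k_j},\qquad
\|u_j\|_{H^2(B(x_*,\theta r))}\ge e^{(\phi(x_*)-\varepsilon r)k_j}.
\]
Since $4\varepsilon<\theta$, Proposition~\ref{flat} applies for large $j$ to $u_j(x_*+r\,\cdot)$, whose wave number is $rk_j$. This proves \eqref{claim}.

It remains to exclude the possibility that, for all $|p|<a\varepsilon$, all maximum points lie on $\partial\Omega$. Assume that this is the case.

\emph{Step 3: a convex weight.} By Alexandrov's theorem \cite[Section 6.4]{evg}, a convex function has a second order Taylor expansion at almost every point. Thus there are $p_0$ with $|p_0|<a\varepsilon$, a point $x_*$ and a symmetric matrix $H$ such that
\begin{equation}\label{alex}
\mathcal M(p_0+q)=\mathcal M(p_0)+x_*\cdot q+\tfrac12Hq\cdot q+\so(|q|^2).
\end{equation}
Here $x_*\in\partial\Omega$ is the unique maximum point for $p_0$. Rotate the axes so that $\nabla\psi_{p_0}(x_*)=\sigma e_N$. By \eqref{psip}, $0<\sigma\le\sigma_0$ and $\nu_N\le-a/4$ a.e.\ near $x_*$. Since $\nabla1_\Omega=-\nu\,dS$, the function $1_\Omega$ is non-decreasing near $x_*$ in all directions $(y',1)$ with $|y'|<a/4$. Hence $\Omega$ coincides near $x_*$ with an epigraph in the direction $e_N$, with Lipschitz constant $M$.

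Fix $q$, and let $x_t$ be a maximum point for $p_0+tq$. As $t\to0^+$, the convex functions
\[
\xi\mapsto t^{-2}\big(\mathcal M(p_0+t\xi)-\mathcal M(p_0)-t\,x_*\cdot\xi\big)
\]
converge to $\frac12H\xi\cdot\xi$. Their subgradients $(x_t-x_*)/t$ at $\xi=q$ therefore converge to $Hq$ \cite[Theorem 24.5]{roc}. Both $x_t$ and $x_*$ lie on the graph, so $|(Hq)_N|\le M|(Hq)'|$. Thus $e_N$ is not in the range of $H$, and there is a unit vector $\omega$ with
\[
H\omega=0,\qquad \omega_N\ne0.
\]
Write $y=x-x_*$ and fix $\tau>0$. By definition, $\phi(x)+\psi_{p_0}(x)\le\mathcal M(p_0+q)-q\cdot x$ for all $q$. Choosing $q=\tau(\omega\cdot y)\omega$ in \eqref{alex} gives
\[
\phi(x)+\psi_{p_0}(x)\le\mathcal M(p_0)-\tau(\omega\cdot y)^2+\so(|y|^2).
\]
Let $\psi$ be the second order Taylor polynomial at $x_*$ of $\psi_{p_0}+\tau(\omega\cdot y)^2-|y|^2$. Then near $x_*$
\begin{equation}\label{touch}
\phi+\psi\le\mathcal M(p_0)-\tfrac12|y|^2,\quad\text{with equality at }x_*.
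\end{equation}
Furthermore $\nabla\psi(x_*)=\sigma e_N$ and $\psi''\ge-bI+2\tau\,\omega\otimes\omega$, where $b=2+\varepsilon\|\rho''(x_*)\|$ does not depend on $\tau$. Since $\omega_N\ne0$, condition \eqref{convex} holds, with the origin at $x_*$, when $\tau$ is large.

\emph{Step 4: the contradiction.} Take $r$ so small that \eqref{touch}, the graph representation and Proposition~\ref{carleman} are all valid on $\overline B(x_*,r)$. Let $\chi\in C_c^\infty(B(x_*,r))$ equal one on $B(x_*,r/2)$, and apply \eqref{carl} to $f=\chi u_j$ with $h=1/k_j$. We have $Pf=[P,\chi]u_j$, and the commutator has order three, with coefficients supported in $\Sigma=\{r/2\le|y|\le r\}$. One integration by parts in the definition of $\|\cdot\|_{-1}$ gives
\[
h\|e^{\psi/h}\chi u_j\|_2\le C\sum_{|\beta|\le2}\|e^{\psi/h}\partial^\beta u_j\|_{L^2(\Sigma)}.
\]
Take logarithms, multiply by $h$, and pass to the upper limit. The left-hand side gives at least $\phi(x_*)+\psi(x_*)=\mathcal M(p_0)$. By \eqref{cover} and \eqref{touch}, the right-hand side gives at most $\mathcal M(p_0)-r^2/8$. This contradiction completes the proof.
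\end{proof}

\begin{remark}
Admissibility was used only to obtain \eqref{psip}. We do not know whether \eqref{main} holds for every Lipschitz domain when $N\ge3$. Nor do we assert any upper bound for the part of $Z(u)$ outside $\Omega_\delta$.
\end{remark}

\section{The buckling problem}\label{sec:buck}

The preceding argument depends on the exponential decay \eqref{wsmall}. For buckling modes $\gamma=0$ and the second component is harmonic, so that it may dominate the oscillating one throughout the domain. We show that this happens on the annulus $\Omega=\{x\in\R^2:1<|x|<R\}$, whose first buckling mode was studied by Buoso and Parini \cite{bp}. Theorem~\ref{buckthm} is the case $\kappa=0$ of the next result, after scaling.

\begin{theorem}\label{annulus}
Let $R>1$ and $0\le\kappa<1/(2R)$. For all large integers $j$ there is a number $k_j=2\pi j/(R-1)+\so(1)$ such that problem \eqref{plate}, with
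\[
\alpha=k_j^2-\kappa^2,\qquad \lambda=\kappa^2k_j^2,
\]
has a radial eigenfunction which is strictly positive in the annulus $\Omega$.
\end{theorem}

\begin{proof}
The equation is $(\Delta+k^2)(\Delta-\kappa^2)u=0$. It is solved by $u=r^{-1/2}(y(r)+z(r))$ whenever
\[
y''+q\,y=0,\quad q=k^2+\frac1{4r^2},\qquad\qquad z''=-\Big(\frac1{4r^2}-\kappa^2\Big)z.
\]
The boundary conditions say that $y$ and $-z$ have the same Cauchy data at $r=1$ and at $r=R$.

For $s\in[1/4,2]$, let $z$ be the solution with $z(1)=1$ and $z(R)=s$. Since $r^{-1/2}z$ solves $\Delta w=\kappa^2w$, the maximum principle shows that $z$ exists, is unique and is positive. It is affine in $s$ and independent of $k$. As $\kappa<1/(2R)$, it is concave, so that $z\ge1/4$ and $z''\le-c<0$.

Let $y$ be the solution with $y(1)=-1$ and $y'(1)=-z'(1)$. The energy $\mathcal E=y^2+(y')^2/q$ satisfies $\mathcal E'=-q'(y')^2/q^2=\bo(k^{-2})\mathcal E$. Hence, uniformly in $r$ and $s$,
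\begin{equation}\label{energy}
\mathcal E=1+\bo(k^{-2}).
\end{equation}
Variation of constants in $y''+k^2y=-y/(4r^2)$ then gives
\[
y=-\cos k(r-1)+\bo(k^{-1}),\qquad y'=k\sin k(r-1)+\bo(1).
\]
Write $k=(2\pi j+t)/(R-1)$, with $|t|\le1$. As $j\to\infty$, the continuous map
\[
(s,t)\mapsto\Big(y(R)+z(R),\ \frac{y'(R)+z'(R)}k\Big)
\]
converges uniformly on $[1/4,2]\times[-1,1]$ to $(s-\cos t,\sin t)$. The first component of the limit has opposite strict signs on the sides $s=1/4$ and $s=2$, and so has the second on the sides $t=\pm1$. By the Poincar\'e--Miranda theorem the map has a zero for all large $j$, and any such zeros tend to $(1,0)$. This gives $k_j$ and an eigenfunction.

It remains to prove that $y+z>0$ in $(1,R)$. We have $y(R)=-s$ and $y'(R)=-z'(R)=\bo(1)$, so \eqref{energy} improves the convergence of $s$ to $s=1+\bo(k^{-2})$. By concavity and \eqref{energy},
\[
z\ge1+\frac c2(r-1)(R-r)-Ck^{-2},\qquad |y|\le1+Ck^{-2}.
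\]
Thus $y+z>0$ at distance greater than $C'k^{-2}$ from the end points. Within that distance, $|y'|\le Ck$ gives $y=-1+\bo(k^{-1})$, and therefore $(y+z)''=-qy+z''\ge k^2/2$ for large $j$. Since $y+z$ vanishes together with its derivative at the end points, it is positive there as well.
\end{proof}

\begin{remark}
For $\kappa>0$ the theorem gives positive eigenfunctions of \eqref{plate} with $\lambda\to+\infty$ and $\lambda/\alpha^2\to0$. The hypothesis $\lambda\ge\eta\alpha^2$ in Theorem~\ref{mainthm} therefore cannot be dropped, even for analytic boundaries.
\end{remark}

\begin{remark}
On the simply connected shell $\{x\in\R^3:1<|x|<R\}$, the functions $r^{-1}(1-\cos k(r-1))$, with $k(R-1)\in2\pi\mathbb N$, are buckling modes of arbitrarily high order which do not change sign, although they do have zeros. Whether the lower bound for buckling fails on some simply connected planar domain remains open.
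\end{remark}

\end{document}
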